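\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\title{An elementary solution of the\\ Gauss image problem for pseudo-cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\Sn}{{\mathbb S}^{n-1}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\D}{{\rm d}}
\newcommand{\cl}{{\rm cl}\,}
\newcommand{\ba}{{\boldsymbol\alpha}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Schneider's existence theorem for the Gauss image problem for pseudo-cones. It consists of minimizing a function of finitely many real variables and passing once to a limit. The prescribed measure may also charge the boundary of its spherical domain, a case that had been left open.
\end{abstract}

\section{Introduction}\label{sec1}

A convex body $K\subset\R^n$ ($n\ge 2$) with the origin $o$ in its interior assigns to each subset $\eta$ of the unit sphere $\Sn$ its radial Gauss image
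\begin{equation}\label{1.1}
\ba_K(\eta):=\{u\in\Sn: u \mbox{ is a normal of $K$ at some $x\in K$ with } x/\|x\|\in\eta\}.
\end{equation}
Here, a unit vector $u$ is called a {\em normal} of $K$ at $x$ if $x$ maximizes $\langle u,\cdot\rangle$ on $K$. In the Gauss image problem of B\"or\"oczky, Lutwak, Yang, Zhang and Zhao \cite{BLYZZ20}, two measures $\lambda,\mu$ on the sphere are given, and one looks for $K$ such that $\lambda(\ba_K(\eta))=\mu(\eta)$ for all Borel sets $\eta$.

The case of spherical Lebesgue measure $\lambda$ is Aleksandrov's problem of prescribing the integral curvature \cite{Ale42}. For absolutely continuous $\lambda$, existence and uniqueness theorems were obtained in \cite{BLYZZ20}. Semenov \cite{Sem24} studied discrete measures $\mu$, and connections with mass transport were developed by Oliker \cite{Oli07} and Bertrand \cite{Ber23}.

This note deals with the version for unbounded sets, which is due to Schneider \cite{SchA}. Fix a pointed closed convex cone $C\subset\R^n$ with interior points, let $C^\circ=\{x:\langle x,y\rangle\le 0\ \forall y\in C\}$, and write
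$$ \Omega_C:=\Sn\cap{\rm int}\,C,\qquad \Omega_{C^\circ}:=\Sn\cap{\rm int}\,C^\circ.$$
Closures and boundaries of these two sets are taken in $\Sn$. A {\em $C$-pseudo-cone} is a nonempty closed convex set $K$ with
$$ o\notin K,\qquad K+C=K\subset C.$$
(The second condition says that $K$ has recession cone $C$ and that $sK\subseteq K$ for $s\ge 1$.) For such $K$ and for Borel sets $\eta\subseteq\cl\Omega_C$, we define $\ba_K(\eta)$ by (\ref{1.1}). Because of $K+C=K$, this is a subset of $\cl\Omega_{C^\circ}$. Given a measure $\lambda$ on the latter set, we put
$$ \lambda(K,\eta):=\lambda(\ba_K(\eta)).$$

\begin{theorem}\label{T1}
Let $\lambda$ be a finite, non-zero measure, defined on the Lebesgue measurable subsets of $\cl\Omega_{C^\circ}$ and vanishing on all Borel sets of Hausdorff dimension $n-2$. A Borel measure $\mu$ on $\cl\Omega_C$ is of the form
$$ \mu=\lambda(K,\cdot)$$
with a $C$-pseudo-cone $K$ if and only if $\mu(\cl\Omega_C)=\lambda(\Omega_{C^\circ})$.
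\end{theorem}

The main theorem of \cite{SchA} is the case of a measure on $\Omega_C$, that is, the case $\mu(\partial\Omega_C)=0$. The extension to the closure is stated as open in \cite{SchA} and is mentioned again in \cite{SchB}.

The necessity part of that special case presupposes that $\lambda(K,\cdot)$, like $\mu$, has no mass on $\partial\Omega_C$. This holds for the pseudo-cones called internal in \cite{SchA}, which have no normal from $\Omega_{C^\circ}$ at a point of $\partial C$. It fails for $K=\{x\in C:\langle u_0,x\rangle\le -1\}$ with $u_0\in\Omega_{C^\circ}$, an example from \cite{SchA} in which $\lambda(K,\Omega_C)=0$. If one admits all $K$ and compares the measures only on subsets of $\Omega_C$, then the exact condition is $\mu(\Omega_C)\le\lambda(\Omega_{C^\circ})$. This, too, follows from Theorem \ref{T1}, by placing the missing mass at a point of $\partial\Omega_C$.

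Schneider has given two proofs of his theorem. Each first settles all measures $\mu$ with compact support in $\Omega_C$ and then takes a limit. In \cite{SchA}, the first stage is a variational problem in a function space, treated with Wulff shapes, convexifications, copolar sets and their variational formulas. In \cite{SchB}, it is shorter, but rests on Kellerer's general Kantorovich duality theorem \cite{Kel84}, including the attainment of both extrema, and on copolarity and a conjugation of functions. The point of the present note is that this stage can be skipped. A limit has to be taken anyway, and it may as well start from measures of {\em finite} support. For these, it suffices to set the partial derivatives of one explicit function on $\R^m$ equal to zero. No duality of any kind is then needed. By working on the compact set $\cl\Omega_C$, we also need not keep any points of the limit set away from $\partial C$.

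Sections \ref{sec2} and \ref{sec3} contain standard facts, with proofs. Measures of finite support are treated in Section \ref{sec4}, and Theorem \ref{T1} follows in Section \ref{sec5}.

The ingredients have well-known origins. Solving the polyhedral case and approximating is the method of Minkowski and Aleksandrov. The function minimized in Section \ref{sec4} is a discrete form of Oliker's functional \cite{Oli07}, which is also used in \cite{BLYZZ20, SchA}. Finding cells of prescribed measure in this way is familiar from semi-discrete transport; see Aurenhammer, Hoffmann and Aronov \cite{AHA98}. The passage to the limit, by a selection theorem and dominated convergence, follows the last step in \cite{SchA, SchB}.

\section{Basic facts about pseudo-cones}\label{sec2}

Let $ps(C)$ be the set of $C$-pseudo-cones. We use the Painlev\'e--Kuratowski convergence of closed sets. Thus, $K_j\to K$ means:
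\begin{itemize}
\item[(i)] each point of $K$ is the limit of a sequence $(x_j)$ with $x_j\in K_j$;
\item[(ii)] each accumulation point of a sequence $(x_j)$ with $x_j\in K_j$ lies in $K$.
\end{itemize}
The first lemma is a form of the classical selection theorem (compare \cite[Chap.~4]{RW98}).

\begin{lemma}\label{L1}
If the sets $K_j\in ps(C)$, $j\in\N$, have distance $1$ from $o$, then a subsequence converges to some $K\in ps(C)$.
\end{lemma}

\begin{proof}
The functions $d_j:={\rm dist}(\cdot,K_j)$ are convex and $1$-Lipschitz, and $d_j(o)=1$. By the Arzel\`a--Ascoli theorem, after passing to a subsequence they converge pointwise to a continuous convex function $d\ge 0$. The set $K:=\{d=0\}$ is closed and convex, and $o\notin K$. For $x\in K$ we have $d_j(x)\to 0$, which is (i). If $x$ is an accumulation point as in (ii), then $d(x)\le\liminf\|x-x_j\|=0$, so (ii) holds. Each $K_j$ contains a unit vector, hence $K\ne\emptyset$ by (ii). Finally, (i) and (ii) carry the relations $K_j+C=K_j\subset C$ over to $K$.
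\end{proof}

The function $c(u):=\min\{|\langle u,v\rangle|:v\in\cl\Omega_C\}$ is positive and continuous on $\Omega_{C^\circ}$, and
\begin{equation}\label{2.1}
\langle u,x\rangle\le -c(u)\|x\|\quad\mbox{for }u\in\Omega_{C^\circ},\ x\in C.
\end{equation}
Hence, if $K\in ps(C)$ and $u\in\Omega_{C^\circ}$, then $\langle u,\cdot\rangle$ has a maximum on $K$. Let $\omega_K$ be the set of unit vectors that are normals of $K$ at two distinct points, and let $D_K:=\Omega_{C^\circ}\setminus\omega_K$. For $u\in D_K$, the maximum is attained at a single point $x_K(u)$. The {\em reverse radial Gauss map} is
$$ \alpha_K^*:D_K\to\cl\Omega_C,\qquad \alpha_K^*(u):=\frac{x_K(u)}{\|x_K(u)\|}.$$

\begin{lemma}\label{L2}
Let $K_j\to K$ in $ps(C)$. If $u_j\in D_{K_j}$ and $u_j\to u\in D_K$, then $\alpha_{K_j}^*(u_j)\to\alpha_K^*(u)$. In particular, $\alpha_K^*$ is continuous.
\end{lemma}

\begin{proof}
Put $x_j:=x_{K_j}(u_j)$, and use (i) to choose $y_j\in K_j$ with $y_j\to x_K(u)$. By (\ref{2.1}),
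$$ \langle u_j,y_j\rangle\le\langle u_j,x_j\rangle\le -c(u_j)\|x_j\|.$$
The left side converges and $c(u_j)\to c(u)>0$, so $(x_j)$ is bounded. Any accumulation point $x$ of this sequence lies in $K$ by (ii) and satisfies $\langle u,x\rangle\ge\langle u,x_K(u)\rangle$, so that $x=x_K(u)$. Therefore $x_j\to x_K(u)\ne o$, which gives the first assertion. For the second, take $K_j=K$.
\end{proof}

That $\omega_K$ is small goes back to Anderson and Klee \cite{AK52}; see also \cite[Sect.~2.2]{Sch14}. We include a version of the classical argument.

\begin{lemma}\label{L3}
For $K\in ps(C)$, the set $\omega_K$ is contained in a Borel set of Hausdorff dimension at most $n-2$.
\end{lemma}

\begin{proof}
Let $p(z)$ be the point of $K$ nearest to $z\in\R^n$. The map $p$ is Lipschitz, and so is $q(z):=z-p(z)$. Let $L:=K+B^n$, where $B^n$ is the closed unit ball. Consider the countably many hyperplanes $H=\{z:z_k=r\}$, with $1\le k\le n$ and rational $r$, that meet ${\rm int}\,L$. For each of them, $H\cap\partial L$ is the relative boundary of the $(n-1)$-dimensional convex set $H\cap L$. Hence, $q(H\cap\partial L)$ is $\sigma$-compact and has Hausdorff dimension at most $n-2$.

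These sets cover $\omega_K$. Indeed, if $u$ is a normal of $K$ at $x$ and at $y\ne x$, then the segment $[x+u,y+u]$ lies in $\partial L$, and $q=u$ on it. Some hyperplane $H=\{z:z_k=r\}$ with rational $r$ strictly separates its endpoints. This hyperplane meets the segment. It also meets ${\rm int}\,L$, since $L$ has points strictly on both sides of it.
\end{proof}

\section{About the measure $\lambda(K,\cdot)$}\label{sec3}

From now on, $\lambda$ is as in Theorem \ref{T1}. The set $\partial\Omega_{C^\circ}$ has Hausdorff dimension $n-2$, and so has its union with any Borel set $N\subset\cl\Omega_{C^\circ}$ of dimension at most $n-2$. Therefore, all subsets of such a set $N$ are Lebesgue measurable and have $\lambda$-measure zero. By Lemma \ref{L3}, it follows for $K\in ps(C)$ that $D_K$ is Lebesgue measurable and
\begin{equation}\label{3.1}
\lambda(\cl\Omega_{C^\circ}\setminus D_K)=0.
\end{equation}

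\begin{lemma}\label{L4}
For $K\in ps(C)$, the function $\lambda(K,\cdot)$ is the image measure of $\lambda$ under $\alpha_K^*$. In particular, it is a Borel measure on $\cl\Omega_C$ of total mass $\lambda(\Omega_{C^\circ})$.
\end{lemma}

\begin{proof}
Let $\eta\subseteq\cl\Omega_C$ be a Borel set. By the definitions,
$$ \ba_K(\eta)\cap D_K=(\alpha_K^*)^{-1}(\eta).$$
This set is Lebesgue measurable, since $\alpha_K^*$ is continuous on $D_K$. The rest of $\ba_K(\eta)$ lies in $\cl\Omega_{C^\circ}\setminus D_K$, so it is Lebesgue measurable and has $\lambda$-measure zero.
\end{proof}

Since $\lambda$ is non-zero and vanishes on $\partial\Omega_{C^\circ}$, we can divide $\lambda$ and $\mu$ by $\lambda(\Omega_{C^\circ})$. We assume below that $\lambda(\Omega_{C^\circ})=1$.

\section{A variational lemma}\label{sec4}

We write $\delta_v$ for the unit mass at $v$.

\begin{lemma}\label{L5}
Let $v_1,\dots,v_m\in\Omega_C$ be distinct, and let $a_1,\dots,a_m>0$ have sum $1$. Then some $K\in ps(C)$ satisfies $\lambda(K,\cdot)=\sum_{i=1}^m a_i\delta_{v_i}$.
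\end{lemma}

\begin{proof}
For $t=(t_1,\dots,t_m)\in\R^m$ and $u\in\Omega_{C^\circ}$, let
$$ \varphi(t,u):=\min_{1\le i\le m}\big(t_i+\log|\langle u,v_i\rangle|\big)$$
and
$$ \Phi(t):=\sum_{i=1}^m a_it_i-\int_{\Omega_{C^\circ}}\varphi(t,u)\,\lambda(\D u).$$
The functions $\log|\langle\cdot,v_i\rangle|$ are non-positive, and they are bounded on $\Omega_{C^\circ}$ because $v_i\in{\rm int}\,C$. Moreover, $\varphi$ is $1$-Lipschitz in $t$. Thus $\Phi$ is finite and continuous. It does not change if the same number is added to all $t_i$, so it takes all its values on the closed set $\{t:\min_i t_i=0\}$. On this set we have $\varphi\le 0$ and hence $\Phi(t)\ge\sum_i a_it_i$, which tends to $\infty$ there as $\|t\|\to\infty$. Consequently, $\Phi$ attains its minimum over $\R^m$ at some point $\tau$.

Define
$$ x_i:=e^{\tau_i}v_i,\qquad K:={\rm conv}\{x_1,\dots,x_m\}+C.$$
The set $K$ is closed, convex and contained in ${\rm int}\,C$, and $K+C=K$; hence $K\in ps(C)$. The sets
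$$ U_i:=\{u\in\Omega_{C^\circ}:|\langle u,x_i\rangle|<|\langle u,x_k\rangle|\mbox{ for all }k\ne i\}$$
are pairwise disjoint. All scalar products occurring here are negative, so a point of $\Omega_{C^\circ}$ that lies in no $U_i$ is orthogonal to one of the non-zero vectors $x_i-x_k$, $i\ne k$. Since great subspheres have dimension $n-2$, the sets $U_i$ cover $\lambda$-almost all of $\Omega_{C^\circ}$.

If $u\in U_k$, then $\varphi(t,u)=t_k+\log|\langle u,v_k\rangle|$ for all $t$ near $\tau$. Hence, the partial derivative $(\partial\varphi/\partial t_i)(\tau,u)$ is $1$ on $U_i$ and is $0$ on $U_k$ for $k\ne i$. The difference quotients are bounded by $1$ in absolute value, so dominated convergence yields
$$ 0=\frac{\partial\Phi}{\partial t_i}(\tau)=a_i-\lambda(U_i),\qquad i=1,\dots,m.$$
For $u\in U_i$, we have $\langle u,x_k\rangle<\langle u,x_i\rangle$ for $k\ne i$ and $\langle u,z\rangle<0$ for $z\in C\setminus\{o\}$. Thus $x_i$ is the only maximizer of $\langle u,\cdot\rangle$ on $K$, and $\alpha_K^*(u)=v_i$. Lemma \ref{L4} completes the proof.
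\end{proof}

\section{Proof of existence}\label{sec5}

\begin{proof}[Proof of Theorem $\ref{T1}$]
The condition is necessary by Lemma \ref{L4}. Suppose that it holds, so that $\mu$ is a probability measure on $\cl\Omega_C$.

For $j\in\N$, cover the compact set $\cl\Omega_C$ by finitely many open balls of radius $1/j$ with centers in $\Omega_C$. Let $T_j(v)$ be the center of the first of these balls that contains $v$. The image measure $\mu_j$ of $\mu$ under $T_j$ has finite support in $\Omega_C$, so Lemma \ref{L5} provides $K_j\in ps(C)$ with $\lambda(K_j,\cdot)=\mu_j$. Dilatations do not change radial Gauss images, hence we may take $K_j$ at distance $1$ from $o$. By Lemma \ref{L1}, we have $K_j\to K\in ps(C)$ along a subsequence, to which the limits below refer.

By Lemma \ref{L2}, $\alpha_{K_j}^*\to\alpha_K^*$ pointwise on $D_K\cap\bigcap_j D_{K_j}$, and by (\ref{3.1}) this set has full $\lambda$-measure. Also, $T_j(v)\to v$ for each $v\in\cl\Omega_C$. For any continuous function $g:\cl\Omega_C\to\R$, Lemma \ref{L4} and dominated convergence now give
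\begin{align*}
\int g\,\D\lambda(K,\cdot)&=\int g\circ\alpha_K^*\,\D\lambda=\lim_j\int g\circ\alpha_{K_j}^*\,\D\lambda\\
&=\lim_j\int g\,\D\mu_j=\lim_j\int g\circ T_j\,\D\mu=\int g\,\D\mu.
\end{align*}
A finite Borel measure on a compact metric space is determined by its integrals of continuous functions. Therefore, $\lambda(K,\cdot)=\mu$.
\end{proof}

If $\mu(\partial\Omega_C)=0$, then Lemma \ref{L4} shows that the solution $K$ satisfies $\alpha_K^*(u)\in\Omega_C$ for $\lambda$-almost all $u$. Thus $\alpha_K^*$, as an almost everywhere defined map from $\Omega_{C^\circ}$ to $\Omega_C$, pushes $\lambda$ forward to $\mu$. This is the form in which the theorem is stated in \cite{SchB}.

\end{document}
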